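\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand\la{\lambda}
\newcommand\ve{\varepsilon}
\newcommand\vL{\varLambda}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\Bm{\mathbf m}
\newcommand\bx{\mathbf x}
\newcommand\CA{\mathcal A}
\newcommand\CB{\mathcal B}
\newcommand\CC{\mathcal C}
\newcommand\CK{\mathcal K}
\newcommand\CL{\mathcal L}
\newcommand\CT{\mathcal T}
\newcommand\FS{\mathfrak S}
\newcommand\Fg{\mathfrak g}
\newcommand\Fgl{\mathfrak{gl}}
\newcommand\Sc{\mathscr S}
\newcommand\ol{\overline}
\newcommand\lan{\langle}
\newcommand\ran{\rangle}
\newcommand\te{\widetilde e}
\newcommand\tf{\widetilde f}
\newcommand\ch{\operatorname{ch}}
\newcommand\wt{\operatorname{wt}}
\newcommand\LR{\operatorname{LR}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
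\def\para{\refstepcounter{thm}\par\medskip\noindent\textbf{\thethm.} }
\def\remark{\refstepcounter{thm}\par\medskip\noindent\textbf{Remark \thethm.} }
\def\example{\refstepcounter{thm}\par\medskip\noindent\textbf{Example \thethm.} }
\numberwithin{equation}{thm}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title[Weyl modules of cyclotomic $q$-Schur algebras]
{On the branching rule for Weyl modules of cyclotomic $q$-Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wada's theorem on the crystal structure and the
branching multiplicities of a Weyl module of a cyclotomic $q$-Schur algebra,
and of the resulting character formula. We lift the singular tableaux to
highest weight vectors in a tensor space, and a dimension count shows that these
vectors generate a copy of the restricted Weyl module. The existence theorem for crystal
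bases, the tableau theorem of Kashiwara and Nakashima, and the
Littlewood-Richardson rule are not assumed.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $\Sc_{n,r}$ be the cyclotomic $q$-Schur algebra of Dipper, James and Mathas
\cite{DJM} over $\CK=\QQ(q,Q_1,\dots,Q_r)$. Its Weyl modules $W(\la)$ are
labelled by $r$-partitions of $n$, and $W(\la)$ has a basis indexed by the set
$\CT_0(\la)$ of semi-standard tableaux of shape $\la$.

For $r=1$, the module $W(\la)$ is a simple $U_q(\Fgl_m)$-module, and Kashiwara
and Nakashima \cite{KN} identified its crystal with $\CT_0(\la)$.
For general $r$, the presentation in \cite{W1} gives an action of $U_q(\Fg)$ on
$W(\la)$, where $\Fg=\Fgl_{m_1}\oplus\dots\oplus\Fgl_{m_r}$. Hence there is a
decomposition into simple $U_q(\Fg)$-modules
\[
\tag{0.1}
W(\la)\cong\bigoplus_{\mu}
\Big(W(\mu^{(1)})\boxtimes\dots\boxtimes W(\mu^{(r)})\Big)^{\oplus\beta_{\la\mu}}.
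\]
Wada \cite[Theorem 2.17]{W2} proved that $\CT_0(\la)$ is the crystal of this
module and that $\beta_{\la\mu}$ counts the singular tableaux of weight $\mu$.
He deduced a generalized Littlewood-Richardson rule \cite[Corollary 3.7]{W2} and
a character formula \cite[Theorem 4.3]{W2}. Later he factored the character into
Schur polynomials \cite[\S9]{W3}, and Kodera and Wada refined it to a
$q$-character \cite[\S9]{KW}.

The proof in \cite{W2} divides $\CT_0(\la)$ into equivalence classes and embeds
each class in a crystal of words. For stability under the Kashiwara operators it
refers to the argument of \cite{KN}. It then finds $\beta_{\la\mu}$ by induction
on the dominance order, starting from a separate lemma on extremal weights.
The inductive step needs to know that each connected component of a crystal of
words has exactly one singular element and has the character of a simple module.
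This is supplied by Kashiwara's existence and uniqueness theorems \cite{K1,K2}.
One can also start from the factorization in \cite{W3}. Expanding the product
then calls for the Littlewood-Richardson rule, and identifying the crystal again
calls for the results of \cite{K2,KN}.

In this paper we prove the whole theorem without those inputs, without
equivalence classes, and without induction on the dominance order. We read a
tableau as one word of length $n$, that is, as a basis vector of $V^{\otimes n}$
at $q=0$, where $V$ is the vector representation. A look at the four neighbours
of a box shows that these words form a stable set
(Proposition \ref{prop stable}). Next we lift every singular word to a highest
weight vector. The lifts that come from tableaux generate a submodule $N$, and
the other lifts generate a complement $N'$. At $q=0$, the module $N$ contains
all the tableaux and $N'$ contains all the remaining words. Since $\dim N+\dim N'$ is
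the total number of words, the tableaux form a crystal basis of $N$
(Proposition \ref{prop lift}). So $N$ has the character of $W(\la)$, and both
parts of Wada's theorem follow together (Theorem \ref{thm main}).

From crystal theory this argument takes only the tensor product rule, a
$U_q(\mathfrak{sl}_2)$ computation which already enters the definition of the
crystal $\CT_0(\la)$. The other inputs, listed in \S1, are the semi-standard
basis of \cite{DJM}, complete reducibility and Weyl's character formula.
Finally, we deduce the generalized Littlewood-Richardson rule, including the
classical one (Corollary \ref{cor LR}), and the character formula
(Theorem \ref{thm character}). All statements are proved for arbitrary
$m_1,\dots,m_r$.

Several ideas are borrowed. The operators on words go back to Lascoux and
Sch\"utzenberger \cite{LS}, and the proof of Proposition \ref{prop stable} is a
condensed form of the usual verification for ordinary tableaux (see \cite{KN},
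\cite[Theorem 7.3.6]{HK}, \cite{vL}). The decomposition of $V^{\otimes n}$ at
$q=0$ was found by Date, Jimbo and Miwa \cite{DaJM}. Comparing singular elements
with highest weight vectors after tensoring with $V$ comes from Kashiwara's first
construction of crystal bases \cite{K1} (see also \cite[Ch.~9]{Ja}), which is the
closest precedent for Proposition \ref{prop lift}. The statement of that
proposition is a known consequence of his theorems. Our contribution is its
direct proof by the count for $N\oplus N'$, which needs no bilinear form, and
the reduction of Wada's theorem to it.

\section{Review on Weyl modules and crystals of words}

In this section we fix notation and state the known facts that the proof uses.

\para
Fix $\Bm=(m_1,\dots,m_r)\in\ZZ_{>0}^r$ and put $m=m_1+\dots+m_r$. We call
$1,\dots,m$ \emph{letters}. For $1\le a\le m_k$, the letter
$m_1+\dots+m_{k-1}+a$ is also written $(a,k)$, and $k$ is its \emph{colour}.
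Let $I$ be the set of $i<m$ such that $i$ and $i+1$ have the same colour.

A \emph{weight} is an element $\mu=\sum_j\mu_j\ve_j$ of $\ZZ^m$. Grouping the
coordinates by colour, we write $\mu=(\mu^{(1)},\dots,\mu^{(r)})$. We call $\mu$
\emph{dominant} if $\mu_i\ge\mu_{i+1}$ for all $i\in I$. Let $\vL_{n,r}(\Bm)$ be
the set of weights with non-negative coordinates of sum $n$. Its dominant
elements are $r$-partitions, and they form the set $\vL^+_{n,r}(\Bm)$. We write
$\la\ge\mu$ if $\la-\mu$ is a sum, possibly empty, of vectors $\ve_j-\ve_l$ with $j<l$.

Let $\bx=(x_1,\dots,x_m)$ be variables, and let $x^{(k)}$ consist of those of
colour $k$. For $\mu\in\vL^+_{n,r}(\Bm)$, let
$S_\mu(\bx)=\prod_kS_{\mu^{(k)}}(x^{(k)})$ be the product of Schur polynomials.

\para\label{para modules}
The algebra $U_q(\Fg)$ is the $\CK$-subalgebra of $U_q(\Fgl_m)$ generated by
$e_i,f_i$ $(i\in I)$ and $K_j^{\pm1}$ $(1\le j\le m)$. All our
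$U_q(\Fg)$-modules $M$ are finite dimensional and are sums of their weight spaces
$M_\mu=\{v\mid K_jv=q^{\mu_j}v\text{ for all }j\}$. Put
$\ch M=\sum_\mu\dim M_\mu\,x^\mu$.

The following facts are standard (see \cite[Ch.~5]{Ja}). Every such module is
semi-simple and is determined by its character. A non-zero vector of weight $\mu$
killed by all $e_i$ $(i\in I)$ generates the simple module $V(\mu)$ of highest
weight $\mu$, and $\mu$ is dominant. If we choose a basis of weight vectors in
$\bigcap_{i\in I}\ker e_i\subset M$, then $M$ is the direct sum of the simple
modules that they generate. For $\mu\in\vL^+_{n,r}(\Bm)$, the module $V(\mu)$ is
the outer tensor product in (0.1), and Weyl's formula says that
$\ch V(\mu)=S_\mu(\bx)$.

Let $V$ be the vector representation of $U_q(\Fgl_m)$, with its natural basis
$v_1,\dots,v_m$, restricted to $U_q(\Fg)$. Multiplying Weyl's formula by
$x_1+\dots+x_m$ gives the rule for adding one box (\cite[Ch.~I (5.16)]{Mac}):
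\begin{equation}\label{one box}
V(\mu)\otimes V\cong\bigoplus_{j\,:\ \mu+\ve_j\text{ dominant}}V(\mu+\ve_j).
\end{equation}

\para
For $\la\in\vL^+_{n,r}(\Bm)$, the diagram $[\la]$ is the disjoint union of the
Young diagrams of $\la^{(1)},\dots,\la^{(r)}$. A \emph{semi-standard tableau} of
shape $\la$ is a filling $T$ of $[\la]$ by letters such that
\begin{enumerate}
\item the entries in the $k$-th diagram have colour at least $k$,
\item the rows increase weakly from left to right,
\item the columns increase strictly from top to bottom.
\end{enumerate}
Its weight is $\wt T=\sum_{y\in[\la]}\ve_{T(y)}$. We write $\CT_0(\la)$ for the
set of these tableaux, and $\CT_0(\la,\mu)$ for those of weight $\mu$.

\para
\textit{Weyl modules.} Let $\Sc_{n,r}$ be the cyclotomic $q$-Schur algebra over
$\CK$ attached to $\vL_{n,r}(\Bm)$, with its weight idempotents $1_\mu$. By
\cite{DJM}, the Weyl module is $W(\la)=\bigoplus_{\mu\in\vL_{n,r}(\Bm)}1_\mu W(\la)$,
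and $1_\mu W(\la)$ has a basis indexed by $\CT_0(\la,\mu)$.

If $m_k\ge n$ for all $k$, there is a homomorphism
$\Phi_\Fg:U_q(\Fg)\to\Sc_{n,r}$ which sends $e_i,f_i,K_j$ to the generators of
the same names, and $\Phi_\Fg(K_j)=\sum_\mu q^{\mu_j}1_\mu$
(\cite[Proposition 7.12, Theorem 7.16]{W1}). So $W(\la)$ is a $U_q(\Fg)$-module
with
\begin{equation}\label{DJM character}
\ch W(\la)=\sum_{T\in\CT_0(\la)}x^{\wt T}.
\end{equation}
For arbitrary $\Bm$, enlarge each $m_k$ to at least $n$. Then $W(\la)$ is the sum
of those weight spaces of the larger Weyl module whose weights vanish at the added letters.
The generators of $U_q(\Fg)$ preserve this sum, and \eqref{DJM character}
remains true.

We use nothing else about $\Sc_{n,r}$. The weights of $W(\la)$ lie in
$\vL_{n,r}(\Bm)$, so \ref{para modules} gives the decomposition (0.1), with $\mu$
running over $\vL^+_{n,r}(\Bm)$. This defines $\beta_{\la\mu}$.

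\para
\textit{Crystal bases.} For $i\in I$, the Kashiwara operators $\te_i$ and $\tf_i$
on a module $M$ are the $\CK$-linear maps which move one step backwards and
forwards along each string $u,f_iu,f_i^{(2)}u,\dots$ of non-zero divided powers,
where $u$ is a weight vector with $e_iu=0$. They commute with homomorphisms, so
they preserve submodules, and $\te_i$ kills $\ker e_i$.

Put $F=\QQ(Q_1,\dots,Q_r)$, and let $\CA_0$ be the local ring of $F[q]$ at $q=0$.
A \emph{crystal basis} of $M$ consists of a free $\CA_0$-lattice $L\subset M$ and
an $F$-basis $B$ of $L/qL$, both compatible with the weight decomposition. One
requires that all $\te_i,\tf_i$ preserve $L$ and $B\cup\{0\}$, and that
$\tf_ib=b'\Leftrightarrow\te_ib'=b$ for $b,b'\in B$.

\para\label{para words}
Let $\CL\subset V^{\otimes n}$ be the $\CA_0$-span of the vectors
$v_{j_1}\otimes\dots\otimes v_{j_n}$. We identify the class of such a vector in
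$\CL/q\CL$ with the word $j_1\cdots j_n$, and write $\CB$ for the set of all
$m^n$ words. The \emph{$i$-subword} of a word consists of its letters $i$ and $i+1$.

The tensor product rule (\cite[Theorem 1]{K2}, \cite[\S4.4]{HK}, with the
coproduct used there) says that $(\CL,\CB)$ is a crystal basis of
$V^{\otimes n}$, on which the operators act as follows. In the $i$-subword,
repeatedly cancel an $i$ with an $i+1$ directly after it, for as long as possible.
Then $\te_i$ changes the last surviving $i+1$ to $i$, and $\tf_i$ changes the
first surviving $i$ to $i+1$. If there is no such letter, the result is $0$.

A word is \emph{singular} if it is killed by all $\te_i$ $(i\in I)$. The rule has
two immediate consequences.
\begin{itemize}
\item[(a)] A word is singular if and only if all its initial segments have
dominant weight.
\item[(b)] In the $i$-subword, a letter changed by $\te_i$ or $\tf_i$ is neither
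directly preceded by $i$ nor directly followed by $i+1$.
\end{itemize}
Indeed, every $i+1$ is cancelled exactly when no initial segment has more letters
$i+1$ than $i$, which is (a). A surviving $i+1$ cannot directly follow an $i$,
and an $i+1$ directly after it survives too. This gives (b) for $\te_i$. For
$\tf_i$, use $\te_i\tf_iw=w$.

\section{The crystal of the Weyl module $W(\la)$}

\para
For $T\in\CT_0(\la)$, define $w(T)\in\CB$ by reading the diagrams in the order
$r,r-1,\dots,1$, the columns of each diagram from right to left, and each column
from top to bottom. The map $T\mapsto w(T)$ is injective and preserves weights.
We call $T$ \emph{singular} if $w(T)$ is singular. We call a subset
$\CC\subset\CB$ \emph{stable} if all $\te_i,\tf_i$ $(i\in I)$ preserve
$\CC\cup\{0\}$.

\begin{prop}\label{prop stable}
The set $\{w(T)\mid T\in\CT_0(\la)\}$ is stable.
\end{prop}

\begin{proof}
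Suppose that $\te_i$ or $\tf_i$ changes the letter of $w(T)$ which is read from
the box $y$. The colour of this letter does not change. So it is enough to show
that the entries in those neighbours of $y$ which exist satisfy
\[
\text{above}<i,\qquad\text{below}>i+1,\qquad
\text{left}\le i,\qquad\text{right}\ge i+1.
\]
The entry above $y$ is at most $i$ and is read directly before $y$, so it is less
than $i$ by \ref{para words} (b). The entry below $y$ is at least $i+1$ and is
read directly after $y$, so it is greater than $i+1$. In particular, no other box
in the column of $y$ contains $i$ or $i+1$.

Let $z$ be the left neighbour of $y$, so that $T(z)\le i+1$. The boxes read
between $y$ and $z$ lie below $y$ or above $z$. Each box above $z$ has a box
above $y$ on its right, so its entry is less than $i$. Thus neither $i$ nor $i+1$
is read between $y$ and $z$, and (b) gives $T(z)\ne i+1$.
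Symmetrically, let $z$ be the right neighbour, so that $T(z)\ge i$. Each box
below $z$ has a box below $y$ on its left, so its entry exceeds $i+1$. Thus
neither $i$ nor $i+1$ is read between $z$ and $y$, and (b) gives $T(z)\ne i$.
\end{proof}

\para
Proposition \ref{prop stable} makes $\CT_0(\la)$ a $U_q(\Fg)$-crystal. It is the
crystal of \cite[2.10--2.15]{W2}. There the colours of the boxes are held fixed,
$w(T)$ is split into its $r$ subwords of one colour, and the rule of
\ref{para words} is applied to the subword having the colour of $i$. That subword
has the same $i$-subword as $w(T)$, so the same box is changed.

The next proposition passes from words back to modules.

\begin{prop}\label{prop lift}
Let $\CC\subset\CB$ be stable. Then $V^{\otimes n}$ has a $U_q(\Fg)$-submodule
\[
N\cong\bigoplus_{w\in\CC,\ w\text{ singular}}V(\wt w)
\]
for which $(N\cap\CL,\CC)$ is a crystal basis.
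\end{prop}

\begin{proof}
For a $\CK$-subspace $X\subset V^{\otimes n}$, let $\ol X$ be the image of
$X\cap\CL$ in $\CL/q\CL$. As $\CA_0$ is a principal ideal domain with quotient
field $\CK$, the module $X\cap\CL$ is free of rank $\dim_\CK X$. Also
$X\cap q\CL=q(X\cap\CL)$. Hence
\begin{equation}\label{dim}
\ol X=(X\cap\CL)/q(X\cap\CL),\qquad\dim_F\ol X=\dim_\CK X.
\end{equation}

We first lift the singular words. Let $H_\mu\subset V^{\otimes n}$ be the space of
vectors of weight $\mu$ killed by all $e_i$ $(i\in I)$. Each $\te_i$ kills
$\ol{H_\mu}$, and it takes the words which it does not kill to distinct words.
So $\ol{H_\mu}$ lies in the span of the singular words of weight $\mu$. On the
other hand, $\dim H_\mu$ is the multiplicity of $V(\mu)$ in $V^{\otimes n}$. By
\eqref{one box}, this is the number of words of weight $\mu$ whose initial
segments all have dominant weight. These are the singular words, by
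\ref{para words} (a). So \eqref{dim} shows that they form a basis of
$\ol{H_\mu}$.

Choose a lift $u_w\in H_{\wt w}\cap\CL$ of each singular word $w$. The lifts of
weight $\mu$ form a basis of $H_\mu$, by \eqref{dim} applied to their span.
Therefore $V^{\otimes n}=N\oplus N'$, where
\[
N=\bigoplus_{w\in\CC,\ w\text{ singular}}U_q(\Fg)u_w,\qquad
N'=\bigoplus_{w\notin\CC,\ w\text{ singular}}U_q(\Fg)u_w,
\]
and $U_q(\Fg)u_w\cong V(\wt w)$.

Now take any word $w'$. Each $\te_i$ lowers the sum of the letters, so applying
these operators for as long as the result is non-zero leads to a singular word $w$. Then
$w'=\tf_{i_1}\cdots\tf_{i_l}w$ for suitable indices, and the vector
$\tf_{i_1}\cdots\tf_{i_l}u_w\in U_q(\Fg)u_w\cap\CL$ lifts $w'$. By stability,
$w'\in\CC$ if and only if $w\in\CC$. It follows that
\[
\CC\subset\ol N,\qquad\CB\setminus\CC\subset\ol{N'}.
\]
But $\dim\ol N+\dim\ol{N'}=\dim V^{\otimes n}=\sharp\CB$ by \eqref{dim}. Hence
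$\CC$ is a basis of $\ol N$. The other conditions for a crystal basis are
inherited from $(\CL,\CB)$, because $N$ is a submodule and $\CC$ is stable.
\end{proof}

We can now prove Wada's theorem.

\begin{thm}[{\cite[Theorem 2.17]{W2}}]\label{thm main}
Let $\la\in\vL^+_{n,r}(\Bm)$.
\begin{enumerate}
\item For every $\mu\in\vL^+_{n,r}(\Bm)$,
\[
\beta_{\la\mu}=\sharp\{T\in\CT_0(\la,\mu)\mid T\text{ is singular}\}.
\]
\item The $U_q(\Fg)$-module $W(\la)$ has a crystal basis which is isomorphic, as
a crystal, to $\CT_0(\la)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop stable}, we may apply Proposition \ref{prop lift} to
$\CC=\{w(T)\mid T\in\CT_0(\la)\}$. The resulting module $N$ has crystal
$\CT_0(\la)$, so $\ch N=\sum_Tx^{\wt T}=\ch W(\la)$ by \eqref{DJM character}.
Hence $W(\la)\cong N$, and both claims hold for $N$ by
Proposition \ref{prop lift}.
\end{proof}

\remark
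One speaks of \emph{the} crystal of $W(\la)$, as in \cite{W2}, because any two
crystal bases of a module are isomorphic (\cite[Theorem 3]{K2}). This fact plays
no role in the proof above.

\example
Let $r=2$, $\Bm=(3,3)$ and $\la=((2),(1))$. Write $a$ for $(a,1)$ and $a'$ for
$(a,2)$. By \ref{para words} (a), the singular tableaux have the words
\[
1'\,1\,1,\qquad1'\,1'\,1,\qquad1'\,2'\,1,\qquad1'\,1'\,1',\qquad1'\,2'\,1'.
\]
So $W(\la)$ is the direct sum of the five simple modules with highest weights
$((2),(1))$, $((1),(2))$, $((1),(1,1))$, $(\emptyset,(3))$ and $(\emptyset,(2,1))$.

\section{Consequences for the numbers $\beta_{\la\mu}$}

In this section we derive from Theorem \ref{thm main} the triangularity of the
matrix $(\beta_{\la\mu})$ and the generalized Littlewood-Richardson rule.

\begin{lem}\label{lem triangular}
We have $\beta_{\la\la}=1$, and $\beta_{\la\mu}=0$ unless $\la\ge\mu$.
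\end{lem}

\begin{proof}
Let $T^\la\in\CT_0(\la,\la)$ have the letter $(a,k)$ throughout row $a$ of the
$k$-th diagram. In any $T\in\CT_0(\la)$, a column of the $k$-th diagram starts at
$(1,k)$ or later and increases strictly. So $T(y)\ge T^\la(y)$ for every box $y$.
Hence $\wt T\le\la$, with equality only for $T=T^\la$. No entry of $T^\la$ can be
lowered, so $T^\la$ is singular. Now apply Theorem \ref{thm main} (i).
\end{proof}

\para
For $\la,\mu\in\vL^+_{n,r}(\Bm)$, let $\Theta(\la,\mu)$ be the set of chains of
$r$-partitions
\[
\emptyset=\la_{\lan0\ran}\subset\la_{\lan1\ran}\subset\dots\subset\la_{\lan r\ran}=\la
\]
in which $\la_{\lan k\ran}^{(l)}=\emptyset$ for $l>k$, and the skew diagram
$\la_{\lan k\ran}/\la_{\lan k-1\ran}$ has $|\mu^{(k)}|$ boxes. For a skew diagram
$D$, consider its fillings by letters of colour $k$, of weight $\mu^{(k)}$, with
weakly increasing rows and strictly increasing columns. Let
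$\CT_{sing}(D,\mu^{(k)})$ be the set of those whose reading word is singular.

\begin{cor}[{\cite[Corollary 3.7]{W2}}]\label{cor LR}
For $\la,\mu\in\vL^+_{n,r}(\Bm)$,
\[
\beta_{\la\mu}=\sum_{\Theta(\la,\mu)}\ \prod_{k=1}^r
\sharp\CT_{sing}\big(\la_{\lan k\ran}/\la_{\lan k-1\ran},\mu^{(k)}\big).
\]
If $\la^{(l)}=\emptyset$ for all $l\ne t$, the $k$-th factor is the
Littlewood-Richardson coefficient
$\LR^{\la^{(t)}_{\lan k\ran}}_{\la^{(t)}_{\lan k-1\ran},\,\mu^{(k)}}$.
\end{cor}

\begin{proof}
Given $T\in\CT_0(\la,\mu)$, let $\la_{\lan k\ran}$ consist of the boxes whose
entries have colour at most $k$. In this way $T$ is the same thing as a chain in
$\Theta(\la,\mu)$ together with a filling, as above, of each
$\la_{\lan k\ran}/\la_{\lan k-1\ran}$. A word is singular exactly when each of its
$r$ subwords of one colour is singular. So the formula is a restatement of
Theorem \ref{thm main} (i).

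For the last claim, let $\alpha/\gamma$ be an ordinary skew diagram. If it
contains the upper left and lower right corners of a rectangle, it contains the
whole rectangle. The proof of Proposition \ref{prop stable} uses no other
property of the shape, so the words of the semi-standard tableaux of shape
$\alpha/\gamma$ form a stable set. Apply Proposition \ref{prop lift} for
$\Fgl_{m_k}$ and take characters. By the tableau formula for skew Schur
polynomials (\cite[Ch.~I (5.12)]{Mac}), we get
\[
S_{\alpha/\gamma}(x^{(k)})=\sum_\nu\sharp\CT_{sing}(\alpha/\gamma,\nu)\,S_\nu(x^{(k)}),
\]
where $\nu$ has at most $m_k$ parts. The coefficient of $S_\nu$ in
$S_{\alpha/\gamma}$ is $\LR^\alpha_{\gamma,\nu}$ by definition
(\cite[Ch.~I (5.3)]{Mac}).
\end{proof}

\section{The character formula}

\para
Let $\Xi^n_\Bm$ be the group of homogeneous polynomials of degree $n$ in
$\ZZ[\bx]$ which are invariant under $\FS_{m_1}\times\dots\times\FS_{m_r}$. The
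polynomials $S_\nu(\bx)$ $(\nu\in\vL^+_{n,r}(\Bm))$ form a $\ZZ$-basis of
$\Xi^n_\Bm$. The coefficient of $x^\mu$ in $S_\nu(\bx)$ is the product of Kostka
numbers $\prod_kK_{\nu^{(k)}\mu^{(k)}}$, where a factor is zero if
$|\nu^{(k)}|\ne|\mu^{(k)}|$ (see \cite[Ch.~I]{Mac}).

\begin{thm}[{\cite[Theorem 4.3]{W2}}]\label{thm character}
With the numbers $\beta_{\la\nu}$ given by Theorem \ref{thm main} {\rm(i)}, the
following hold.
\begin{enumerate}
\item For $\la\in\vL^+_{n,r}(\Bm)$,
\[
\ch W(\la)=\sum_{\mu\in\vL_{n,r}(\Bm)}
\Big(\sum_{\nu\in\vL^+_{n,r}(\Bm)}\beta_{\la\nu}
\prod_{k=1}^rK_{\nu^{(k)}\mu^{(k)}}\Big)x^\mu.
\]
\item For $\la\in\vL^+_{n,r}(\Bm)$,
\[
\ch W(\la)=\sum_{\nu\in\vL^+_{n,r}(\Bm)}\beta_{\la\nu}S_\nu(\bx).
\]
\item The characters $\ch W(\la)$ $(\la\in\vL^+_{n,r}(\Bm))$ form a $\ZZ$-basis
of $\Xi^n_\Bm$.
\end{enumerate}
\end{thm}

\begin{proof}
Taking characters in (0.1) gives (ii), and expanding (ii) into monomials gives
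(i). By Lemma \ref{lem triangular}, the integer matrix $(\beta_{\la\nu})$ is
unitriangular, so (ii) implies (iii).
\end{proof}

\end{document}
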